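\documentclass[10pt]{amsart}

\usepackage{amssymb, amsthm, amsmath, mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{unnumberedremark}{Remark}

\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}

\def\M{\mathcal{M}}
\def\Mbar{\overline{\mathcal{M}}}
\def\cH{\mathcal{H}}
\def\Hbar{\overline{\mathcal{H}}}
\def\cC{\mathcal{C}}
\def\cO{\mathcal{O}}
\def\cQ{\mathcal{Q}}
\def\cZ{\mathcal{Z}}
\def\QQ{\mathbb{Q}}
\def\CC{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\EE{\mathbb{E}}
\def\VV{\mathbb{V}}
\def\WW{\mathbb{W}}
\def\LL{\mathbb{L}}
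\DeclareMathOperator{\Hur}{Hur}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\NT}{NT}
\DeclareMathOperator{\pr}{pr}

\title[Counting non-tautological cycles]{Counting non-tautological cycles on moduli spaces of smooth curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove quantitative forms of the existence theorem for non-tautological algebraic cohomology classes on $\M_{g,n}$. For fixed even $g\geq 2$, the space of algebraic classes modulo tautological ones has dimension $(g+1)^n$ up to polynomial factors. On the unpointed space $\M_g$, its part of codimension $g-1+e$ has dimension at least $\exp(c\sqrt{e})$, for an absolute constant $c>0$, when $e$ is large and $g\gg e$. The second bound comes from showing that the locus of degree-$d$ covers of genus-$h$ curves is non-tautological on $\M_g$ for all $d,h\geq 3$ and $g\gg0$, and that its products with $\kappa$-monomials of small degree are linearly independent. The main new tool is a vanishing theorem for the Hodge filtration on the cohomology of high symmetric powers of a variation of Hodge structure.
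\end{abstract}

\maketitle

\section*{Introduction}

The tautological ring $RH^*(\M_{g,n})$ is the subring of $H^*(\M_{g,n})$ generated by the $\kappa$- and $\psi$-classes. It is contained in the span $AH^*(\M_{g,n})$ of the classes of algebraic cycles, and the difference between the two is measured by
\[
\NT^c_{g,n}:=AH^{2c}(\M_{g,n})/RH^{2c}(\M_{g,n}),\qquad \NT_{g,n}:=\bigoplus_c\NT^c_{g,n}.
\]

Work on this space has concentrated on showing that it is nonzero. Graber and Pandharipande \cite{GP} did so for $(g,n)=(2,20)$, and van Zelm \cite{vZ} for $g\geq 2$ and $2g+n=24$, in both cases with a locus of bielliptic curves. Arena, Canning, Clader, Haburcak, Li, Mok, and Tamborini \cite{ACC} used holomorphic forms to detect further loci of double covers. They proved that $\NT_{g,2m}\neq0$ for $g\geq 4$ and $g+m\geq 16$, and also for $g=2,3$ if in addition $g+m$ is even. Faro and Tamborini \cite{FT} extended the range to all $g\geq 2$ with $2g+n\geq 32$, and to $2\leq g\leq 12$ with $2g+n\geq 24$. See \cite{Larson} for a survey.

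Our main result replaces nonvanishing by estimates for the dimension. We write $p(j)$ for the number of partitions of $j$.

\begin{customthm}{A}\label{thm:main}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item For each $g\geq 2$, there is a constant $A$ such that, for all large $n$,
\[
n^{-A}\big(2\lfloor g/2\rfloor+1\big)^n\leq \dim \NT_{g,n}\leq n^{A}(g+1)^n.
\]
In particular, if $g$ is even, then $\lim_{n\to\infty}(\dim\NT_{g,n})^{1/n}=g+1$.
\item For each $e\geq 100$, there is a $g_0$ such that, for all $g\geq g_0$ and all $n\geq 0$,
\[
\dim\NT^{g-1+e}_{g,n}\geq p\big(\lfloor e/25\rfloor-4\big).
\]
\end{enumerate}
\end{customthm}

\begin{unnumberedremark}
For fixed $g$, the dimension of $RH^*(\M_{g,n})$ is bounded by a polynomial in $n$, since this ring vanishes in codimension at least $g$ \cite{Ionel}. The upper bound in (i) holds for the whole pure weight cohomology. Thus, in even genus, algebraic classes have the largest growth rate that the weights allow.
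\end{unnumberedremark}

Part (i) is proved with double covers and the representation theory of $S_n$. On $\M_g$, there is at most one locus of double covers in each codimension, so part (ii) requires other cycles. Let $\cH_{g\to h,d}\subseteq\M_g$ be the closure of the locus of simply branched degree-$d$ covers of genus-$h$ curves with monodromy group $S_d$. Lian \cite{Lian} showed that many Hurwitz cycles are non-tautological on the compact space $\Mbar_{g,n}$. On the interior, Garc\'ia, Greer, and Iribar L\'opez \cite{GGI} proved that the loci of covers of elliptic curves are the coefficients of a cusp form, and they used this to give a criterion for their nonvanishing on $\M_{12}$. To our knowledge, no locus of covers with $d\geq 3$ and $h\geq 2$ was known to be non-tautological on $\M_g$.

\begin{customthm}{B}\label{thm:hurwitz}
Let $h\geq 3$, $j\geq 0$, and $d\geq 6j+3$. For all sufficiently large $g$, all $n\geq 0$, and every nonzero homogeneous $\gamma\in\QQ[\kappa_1,\kappa_2,\dots]$ of degree $j$, the pullback to $\M_{g,n}$ of
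\[
\gamma\cdot[\cH_{g\to h,d}]\in H^{2(g-1+(2d-3)(h-1)+j)}(\M_g)
\]
is non-tautological. In particular, $[\cH_{g\to h,d}]$ is non-tautological for all $d,h\geq 3$ and $g\gg0$.
\end{customthm}

The proof begins as in \cite{GP,vZ,ACC}. We pull the cycle back to a product $\Mbar_{q,k}\times\Mbar_{h,k}$ and apply the resulting correspondence to a holomorphic form of top degree on the second factor. For double covers the correspondence is the diagonal, and one gets the form back. For $d\geq3$, one instead gets a class pushed forward from a Hurwitz locus $Z\subseteq\M_q$ of large codimension, and we must show that the pushforward is nonzero.

We do this by proving that the complement of the Hurwitz loci has no cohomology of the relevant degree and Hodge type. The geometric input is that, off these loci, a family of curves along which three independent holomorphic one-forms have constant periods is small. Theorem~\ref{thm:vanishing} turns such a bound into a vanishing statement. It is in the spirit of Nori's connectivity theorem \cite{Nori}, but its hypothesis concerns the dimensions of the fibers of a period map, not their tangent spaces. This matters here, because common zeros of the one-forms make the tangent spaces too large.

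\begin{unnumberedremark}
We do not obtain an explicit bound on $g$ in Theorem~\ref{thm:hurwitz}. Consequently, Theorem~\ref{thm:main}(ii) gives no growth rate in $g$, and it does not address small cases such as $\M_{13}$. We also leave open the exact growth rate in Theorem~\ref{thm:main}(i) for odd $g$.
\end{unnumberedremark}

We work over $\CC$. Moduli spaces are stacks, and cohomology has complex coefficients.

\section{Preliminaries on Hurwitz cycles}
\label{sec:preliminaries}

In this section, we isolate a smooth Hurwitz locus in an open subset of $\M_q$, and we compute the pullback of $\Hbar_{g\to h,d}$ under a gluing map.

\subsection{Hurwitz cycles}

For $h,d\geq 2$, let $\Hur(q,h,d)$ be the stack of degree-$d$ maps $C\to D$ between smooth connected curves of genera $q$ and $h$, with arbitrary ramification. It is smooth of dimension
\begin{equation}\label{eq:dimhur}
2q-2-(2d-3)(h-1),
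\end{equation}
and its map to $\M_q$ is finite and unramified. The open substack on which the monodromy group is $S_d$ is connected \cite{GK}.

\begin{definition}
For a positive integer $b$, let $\cZ_b\subseteq\M_q$ be the union of the images of the stacks $\Hur(q,h_1,d_1)$ with $h_1,d_1\geq 2$ and $(2d_1-3)(h_1-1)\leq b$. This is a closed subset.
\end{definition}

For the rest of this section, fix $h,d\geq 3$ and $b\geq 2dh$. Call a curve of genus $h$ \emph{general} if it has no nontrivial automorphism and no map of degree between $2$ and $b$ onto a curve of positive genus. Such curves form a dense open subset of $\M_h$. Let
\[
Z\subseteq\Hur(q,h,d-1)
\]
be the open substack of covers $f:C\to D$ with $D$ general and monodromy group $S_{d-1}$.

\begin{lemma}\label{lem:M}
If $q$ is large compared to $b$, there is an open substack $M\subseteq\M_q$, containing no curve of gonality at most $d$, such that $Z\to M$ is a closed embedding with image $M\cap\cZ_b$.
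\end{lemma}

\begin{proof}
Let $f:C\to D$ be in $Z$, and let $f':C\to D'$ be a nonconstant map of degree at most $b$ to a curve of genus at most $b+1$. By the Castelnuovo--Severi inequality, $(f,f')$ is not birational onto its image. Since $f$ has no intermediate cover, $f'$ factors through $f$.

It follows that $C$ has no pencil of degree at most $d$, because $2(d-1)>d$. It also follows that $f'$ is isomorphic to $f$ if $D'$ has positive genus, and that every automorphism of $C$ commutes with $f$. We may therefore define $M$ by removing the curves of gonality at most $d$, the image of $\Hur(q,h,d-1)\setminus Z$, and the images of the other stacks in the definition of $\cZ_b$.
\end{proof}

By \eqref{eq:dimhur}, the codimension of $Z$ in $M$ is
\[
c:=q-1+(2d-5)(h-1).
\]

\subsection{Hurwitz cycles and graphs}

Set $g=q+h+k-1$, and let
\[
\xi:\Mbar_{q,k}\times\Mbar_{h,k}\to\Mbar_g
\]
glue corresponding marked points. Let $M_k\subseteq\M_{q,k}$ be the preimage of $M$, and let $U\subseteq\M_{h,k}$ be the preimage of the locus of general curves. In $M_k\times U$, consider the irreducible subvariety
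\[
\Gamma:=\Big\{\big((C;x_1,\dots,x_k),(D;f(x_1),\dots,f(x_k))\big)\;:\;(f:C\to D)\in Z\Big\}.
\]
It plays the role that the diagonal plays in \cite{vZ,ACC}.

\begin{proposition}\label{prop:graph}
If $k>d(d+2h+1)$, then the restriction of $\xi^*[\Hbar_{g\to h,d}]$ to $M_k\times U$ equals $\alpha[\Gamma]$ in the Chow group, for some $\alpha\in\QQ_{>0}$.
\end{proposition}

\begin{proof}
The codimension of $\Gamma$ is $c+3h-3+k=g-1+(2d-3)(h-1)$, which is the codimension of $\cH_{g\to h,d}$. Hence it suffices to show that $\Gamma$ is the set-theoretic preimage of $\Hbar_{g\to h,d}$.

At a general point of $\Gamma$, the map $C\cup D\to D$ has the local form $w^2=z^2$ at each node. Replacing this by $w^2=z^2-t$ gives smooth covers with monodromy group $S_d$. Thus $\Gamma$ lies in the preimage.

Conversely, let $((C;x_s),(D;y_s))$ be a point of the preimage. Then $C\cup D$ is the stable model of the source of an admissible cover $\widetilde C\to\widetilde D$ of degree $d$, where $\widetilde D$ has arithmetic genus $h$. The $k$ nodes give $k$ paths from $C$ to $D$ in the dual graph of $\widetilde C$. Their interior vertices are rational components, and no two paths share one.

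Let $E\subseteq\widetilde D$ be the image of $C$. We claim that $D$ also maps to $E$. The points $x_s$ map to at least $k/d$ branches of nodes on $E$, and at most $2h$ of these belong to non-separating nodes. The others cut off disjoint subcurves of $\widetilde D$, at most one of which contains the image of $D$. A path whose image enters one of the remaining subcurves must afterwards reach a component lying over $E$. If $D$ did not lie over $E$, we would obtain at least $k/d-2h-1>d$ distinct components over $E$, which is impossible.

Since $C$ has gonality greater than $d$, the curve $E$ has positive geometric genus. Since $D$ is general, $D\to E$ is birational. Therefore $E\cong D$, and the rest of $\widetilde D$ consists of rational trees, each attached to $E$ at one point. No rational component lies over $E$, so $C\to E$ has degree $d-1$. By Lemma~\ref{lem:M} and its proof, this map is a point $f$ of $Z$. Finally, the image of the $s$th path enters and leaves a tree through the same node, so $f(x_s)=y_s$.
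\end{proof}

\section{Holomorphic forms and the Hodge filtration}
\label{sec:hodge}

In this section, we recall how holomorphic forms detect classes on the interior. We then prove the vanishing theorem and check its hypothesis on $\M_q\setminus\cZ_b$.

\subsection{Holomorphic forms}

A class on a smooth stack is \emph{pure} if it extends to a smooth compactification. This does not depend on the compactification, and it is preserved by pullback and proper pushforward. We use the following consequences of \cite{Deligne}.

\begin{fact}\label{fact:hodge}
Let $X$ be smooth and irreducible, and let $Y\subsetneq X$ be closed.
\begin{enumerate}[label=(\alph*)]
\item A pure class on $X$ that vanishes on $X\setminus Y$ is pushed forward from a resolution of $Y$.
\item Suppose that $X$ is proper and that $\omega\neq0$ is a holomorphic form of top degree. Then $\omega$ is nonzero in $H^*(X\setminus Y)$. The products of $\omega$ and of $\overline\omega$ with any class supported on $Y$ vanish, and so do their products with algebraic classes of positive degree.
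\end{enumerate}
\end{fact}

We write $\sigma_\mu$ for the irreducible representation of a symmetric group indexed by the partition $\mu$. We write $\EE$ for the Hodge bundle and $\lambda$ for its determinant.

\begin{lemma}\label{lem:forms}
Let $h\geq 1$, and let $r$ be sufficiently large, and odd if $h=1$. Set $k=rh$. Then $\Mbar_{h,k}$ has a nonzero holomorphic form $\omega$ of top degree that generates the representation $\sigma_{(h^r)}$ of $S_k$.
\end{lemma}

\begin{proof}
For $h=1$, a cusp form of weight $k+1$ gives such a form; see \cite{FP}. For $h\geq 2$, the bundle $\lambda$ is big on $\Mbar_h$, and the generic stabilizer acts trivially on $\lambda$ and on $K_{\Mbar_h}$. Hence
\[
K_{\Mbar_h}\otimes\lambda^{r}\subseteq K_{\Mbar_h}\otimes\EE^{\otimes k}
\]
has a nonzero section for all large $r$. This is a section of the dualizing sheaf of the $k$-fold fiber power of the universal curve, which has canonical singularities and is birational to $\Mbar_{h,k}$. The representation is given by Schur--Weyl duality, with a twist by the sign character because one-forms anticommute.
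\end{proof}

For $h\geq 2$, we always take $\omega$ as constructed in this proof. The $k$ points are then divided into $r$ blocks of size $h$, and the fiber component of $\omega$ is a product of one determinant for each block.

The next lemma is a variant of the argument for \cite[Theorem B]{ACC}. Consider a gluing map
\[
\xi:\Mbar_{q,k}\times\Mbar_{h,k}\to\Mbar_{g,n},
\]
where we allow additional marked points to lie on a chain of three-pointed rational curves inserted at one node. For a holomorphic form $\omega$ of top degree on $\Mbar_{h,k}$, with $h\geq1$, define
\[
\Phi_\omega(x):=\pr_{1*}(\xi^*x\cup\pr_2^*\omega)\in H^*(\Mbar_{q,k}).
\]

\begin{lemma}\label{lem:test}
If $x\in H^*(\Mbar_{g,n})$ restricts to a tautological class on $\M_{g,n}$, then $\Phi_\omega(x)$ is a sum of multiples of $\psi$-classes and classes supported on the boundary.
\end{lemma}

\begin{proof}
By Fact~\ref{fact:hodge}(a), $x$ is the sum of a tautological class and classes pushed forward along gluing maps of boundary divisors. The pullback of the tautological class has algebraic K\"unneth components \cite[Proposition 1]{GP}, so it contributes zero. By the excess intersection formula \cite[Appendix A]{GP}, the pullback of each other term is a sum of multiples of $\psi$-classes and classes supported on the boundary of one of the two factors. The $\psi$-classes and the boundary of the second factor contribute zero by Fact~\ref{fact:hodge}(b).
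\end{proof}

\subsection{A vanishing theorem}

Let $X$ be a smooth quasi-projective variety of dimension $N$. All variations of Hodge structure below are of geometric origin. Their cohomology carries mixed Hodge structures compatible with Leray spectral sequences, and a class in $F^a$ comes from the hypercohomology of the $a$th step of the Hodge filtration of the holomorphic de Rham complex on $X$ \cite{Saito}.

Let $\WW$ be a variation with associated vector bundle $\mathcal W$, and suppose that $F^{w+1}\mathcal W=0$. Let $\pi:\mathbf P\to X$ be the bundle of lines in $\mathcal W$. Locally on $X$, the flat structure identifies $\mathbf P$ with $X\times\PP(W)$, where $W$ is a fiber of $\WW$.

\begin{definition}
For an irreducible subvariety $S\subseteq\mathbf P$, let $\phi(S)$ be the dimension of the fiber of the local period map $S\to\PP(W)$ through a general point of $S$.
\end{definition}

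\begin{theorem}\label{thm:vanishing}
Suppose that $\dim\pi(S)+\phi(S)<n_0$ for every irreducible closed subvariety $S\subseteq\PP(F^w\mathcal W)$. Then, for every variation $\LL$ and every integer $a$, we have
\[
F^{rw-a}H^i(X,\Sym^r\WW\otimes\LL)=0
\]
for all $i\leq 2N-n_0$ and all sufficiently large $r$.
\end{theorem}

The proof is by Noetherian induction on closed subsets of $\PP(F^w\mathcal W)$. Let $Y\subseteq\mathbf P$ be a reduced closed subscheme with ideal $I$, and set $I^m=\cO$ for $m\leq0$. Differentiation along the first factor of $X\times\PP(W)$ defines complexes of sheaves $\cQ_m(Y)$ on the complex manifold $\mathbf P$, with terms
\[
\cQ_m(Y)^t=\pi^*\Omega^t_X\otimes\LL^\vee\otimes(\cO/I^{m-t})(r).
\]
They depend on $r$, and they form an inverse system in $m$.

Call an inverse system $(\mathcal A_m)$ of complexes depending on $r$ \emph{negligible} if, for each $m$, there is an $m'\geq m$ such that
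\[
H^n_c(\mathbf P,\mathcal A_{m'})\to H^n_c(\mathbf P,\mathcal A_m)
\]
is zero for all $n\geq n_0$ and all large $r$. An extension of negligible systems is negligible, and so is a system cofinal with a negligible one.

\begin{lemma}\label{lem:negligible}
Under the hypothesis of Theorem~\ref{thm:vanishing}, the system $(\cQ_m(Y))$ is negligible for every $Y\subseteq\PP(F^w\mathcal W)$.
\end{lemma}

\begin{proof}
Let $S$ be an irreducible component of $Y$. Choose a reduced closed $Y'\subsetneq Y$, with ideal $J\supseteq I$, such that $Y\setminus Y'$ is a smooth open subset of $S$ on which the period map has constant rank. By induction, we may assume the lemma for $Y'$.

Fix $m$, and let $\mathcal A_u\subseteq\cQ_m(Y)$ be the subcomplex given in degree $t$ by the image of $J^{u-t}$. We first show that the system $(\mathcal A_u)_u$ is negligible.

Filter $\cQ_m(Y)$ by the subcomplexes given in degree $t$ by $I^{e-t}$, for $0\leq e\leq m$. The graded pieces are $\mathcal K_e\otimes\LL^\vee(r)$, where
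\[
\mathcal K_e^t=\pi^*\Omega^t_X\otimes I^{e-t}/I^{e-t+1}.
\]
Here $\mathcal K_e$ is a complex of coherent algebraic sheaves with $\cO$-linear differential, and it does not depend on $r$. The graded pieces of $\mathcal A_u$ are given by the images of $J^{u-t}\cap I^{e-t}$. By the Artin--Rees lemma, they are cofinal with
\begin{equation}\label{eq:graded}
\big(J^v\mathcal K_e\otimes\LL^\vee(r)\big)_{v\geq1}.
\end{equation}
It therefore suffices to show that \eqref{eq:graded} is negligible.

On $Y\setminus Y'$, the complex $\mathcal K_e$ is the Koszul complex of the map $I/I^2\to\pi^*\Omega^1_X$, with terms $\Sym^{e-t}(I/I^2)\otimes\pi^*\Omega_X^t$. This map has constant rank. Its cokernel is the cotangent bundle along the fibers of the period map, which has rank $\phi(S)$. Hence $\mathcal K_e$ is exact off $Y'$ in degrees $t>\phi(S)$.

In these degrees, a power of $J$ multiplies cocycles into coboundaries. By Artin--Rees again, for each $v$ there is a $v'$ such that $J^{v'}\mathcal K_e\to J^v\mathcal K_e$ is zero on the cohomology sheaves of degree $t>\phi(S)$.

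On the other hand, every cohomology sheaf $\mathcal F$ of $J^v\mathcal K_e$ is coherent and supported on $S$. For large $r$, Serre vanishing gives
\[
H^s_c(\mathbf P,\mathcal F\otimes\LL^\vee(r))=H^s_c(X,\pi_*\mathcal F(r)\otimes\LL^\vee).
\]
This group is zero for $s>\dim\pi(S)$, because the compactly supported cohomology of a coherent analytic sheaf vanishes above the dimension of its support \cite{Reiffen}.

Now consider the hypercohomology spectral sequences of \eqref{eq:graded} in total degree $s+t\geq n_0$. The terms with $t\leq\phi(S)$ vanish by hypothesis, and the transition map from $v'$ to $v$ is zero on the other terms. A composite of $N+1$ such transition maps is therefore zero on hypercohomology. Only finitely many sheaves occur, so one lower bound on $r$ suffices. This proves that $(\mathcal A_u)$ is negligible.

Since $\mathcal A_0=\cQ_m(Y)$, we can choose $u$ such that $H^n_c(\mathcal A_u)\to H^n_c(\cQ_m(Y))$ is zero for $n\geq n_0$ and $r\gg0$. For $m'\geq\max(m,u)$, the map $\cQ_{m'}(Y)\to\cQ_m(Y)/\mathcal A_u$ factors through $\cQ_{m'}(Y')\to\cQ_u(Y')$. By induction, it is zero on $H^n_c$ for a suitable $m'$ and $r\gg0$. The image of $H^n_c(\cQ_{m'}(Y))$ in $H^n_c(\cQ_m(Y))$ then comes from $H^n_c(\mathcal A_u)$, so it vanishes.
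\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vanishing}]
Take $Y=\PP(F^w\mathcal W)$. For $r\gg m$, the complex $R\pi_*\cQ_m(Y)$ is the de Rham complex of $\Sym^r\WW^\vee\otimes\LL^\vee$ modulo, in degree $t$, the polynomials that vanish to order $m-t$ along $F^w\mathcal W$.

The subbundle $F^{rw-u}\Sym^r\mathcal W$ is spanned by monomials with at most $u$ factors outside $F^w\mathcal W$. It is therefore annihilated by polynomials that vanish to order $u+1$ along $F^w\mathcal W$. Hence there is an $m$, independent of $r$, such that the pairing of $F^{rw-a}(\Omega_X^\bullet\otimes\Sym^r\WW\otimes\LL)$ with the dual de Rham complex factors through this quotient.

It follows that the Poincar\'e pairing with a class in $F^{rw-a}H^i$ factors through
\[
H^{2N-i}_c(X,\Sym^r\WW^\vee\otimes\LL^\vee)\to H^{2N-i}_c(\mathbf P,\cQ_m(Y)).
\]
This map factors through $H_c^{2N-i}(\mathbf P,\cQ_{m'}(Y))$ for every $m'\geq m$, so it is zero for large $r$ by Lemma~\ref{lem:negligible}. The class vanishes by Poincar\'e duality.
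\end{proof}

\subsection{Curves with constant periods}

Let $\VV$ be the variation on $\M_q$ with fiber $H^1(C)$. We apply Theorem~\ref{thm:vanishing} to $\WW=\bigwedge^h\VV$, for which $w=h$ and $F^w\mathcal W=\bigwedge^h\EE$. The following proof adapts a lemma of Arbarello--Cornalba on the torsion of normal sheaves \cite{AC} and the tubular Castelnuovo--de Franchis theorem of \cite{GST}.

\begin{proposition}\label{prop:periods}
Let $h\geq 3$, and let $q$ be large compared to $b$. If $S\subseteq\PP(\bigwedge^h\EE)$ is irreducible and
\[
\dim\pi(S)+\phi(S)\geq 4q-b,
\]
then $\pi(S)\subseteq\cZ_b$.
\end{proposition}

\begin{proof}
Let $L$ be the germ of the fiber of the period map through a general point $(C,[\eta])$ of $S$. It is smooth of dimension $\phi=\phi(S)$, and it embeds in the deformation space of $C$. The smallest subspace of $H^1(C)$ whose $h$th exterior power contains $\eta$ is constant along $L$, consists of holomorphic forms, and has dimension at least three. Choose a three-dimensional subspace $E$ of it.

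Integrating the forms in $E$ maps the universal covers of the curves $C_t$, $t\in L$, to $E^\vee$. The deck transformations act by translations that do not depend on $t$. Let $\mathcal N$ be the cokernel of $T_{C_t}\to E^\vee\otimes\cO_{C_t}$, and let $\mathcal N'$ be its quotient by its torsion. Differentiating in $t$ gives a linear map
\begin{equation}\label{eq:normal}
T_tL\to H^0(C_t,\mathcal N')/E^\vee.
\end{equation}

First, suppose that \eqref{eq:normal} has a kernel for general $t$. Take an integral curve of a vector field in this kernel, and adjust the constants of integration. The map to $E^\vee$ then has rank one on the total space of the resulting one-parameter family. Thus, two independent forms in $E$ extend to closed holomorphic forms $\omega_1$ and $\omega_2=u\omega_1$ on this surface, where $u$ is meromorphic.

Since the forms are closed, $\omega_1=v\,du$ for a meromorphic function $v$ with $dv\wedge du=0$. On one fiber, $u$ and $v$ satisfy an irreducible polynomial equation. It holds on the whole surface, because $v$ is locally a function of $u$. Hence all the fibers map onto one fixed smooth curve, from which $\omega_1$ and $\omega_2$ are pulled back. This curve has genus $h_1\geq 2$, and the degree $d_1$ is at least $2$ because the family is not constant.

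There are finitely many possible pairs $(h_1,d_1)$, so $\pi(S)$ lies in the image of one $\Hur(q,h_1,d_1)$. Also $\phi\leq 2q-3$, since $T_tL$ lies in the kernel of the surjection $H^1(T_{C_t})\to H^1(\cO_{C_t})$ defined by $\omega_1$. Now \eqref{eq:dimhur} and the hypothesis give $(2d_1-3)(h_1-1)\leq b$, as required.

Second, suppose that \eqref{eq:normal} is injective for general $t$. We derive a contradiction. We have
\[
s:=h^0(\mathcal N')\geq\phi+3\geq q+6-b.
\]
The bundle $\mathcal N'$ has rank two and degree at most $2q-2$. It is globally generated and has no trivial quotient. Some section vanishes at $\lfloor(s-1)/2\rfloor$ points, and it generates a line subbundle $A$ of at least that degree. The quotient $B$ is globally generated and nontrivial, so $h^0(B)\geq 2$.

Clifford's inequality for $A$ and $B$ gives $s\leq q+1$. Thus $\phi\leq q-2$ and $\dim\pi(S)\geq 3q+2-b$. Clifford's inequality for $A$ alone gives
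\[
h^0(B)\geq s-\tfrac12\deg A-1\geq\tfrac12\deg B+6-b,
\]
and so $h^1(B)\geq\frac12\deg A+6-b\geq 2$. Therefore $C_t$ has Clifford index at most $2b$, and by \cite{CM} it has gonality at most $2b+3$. Such curves form a locus of dimension at most $2q+4b+1$. For large $q$, this contradicts the lower bound on $\dim\pi(S)$.
\end{proof}

\begin{corollary}\label{cor:vanishing}
Let $h\geq 3$, let $q$ be large compared to $b$, and let $M^\circ\subseteq\M_q\setminus\cZ_b$ be open. For every variation $\LL$ and every integer $a$, we have
\[
F^{rh-a}H^i\big(M^\circ,\Sym^r(\textstyle\bigwedge^h\VV)\otimes\LL\big)=0
\]
for all $i\leq 2q+b-6$ and all sufficiently large $r$.
\end{corollary}

\begin{proof}
Cohomology injects into that of the finite \'etale cover given by level-three structures. Apply Theorem~\ref{thm:vanishing} on this cover, with $N=3q-3$ and $n_0=4q-b$.
\end{proof}

\section{Non-tautological Hurwitz cycles}
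\label{sec:mainresults}

In this section, we combine Proposition~\ref{prop:graph} with Corollary~\ref{cor:vanishing} to prove Theorem~\ref{thm:hurwitz}. We then prove Theorem~\ref{thm:main}.

\subsection{Covers of higher degree}

Fix $h,j,d$, and $\gamma$ as in Theorem~\ref{thm:hurwitz}, and set $b=4dh+2j$. Fix $q$ large compared to $b$, and let $Z\subseteq M$ be as in Lemma~\ref{lem:M}. Set $M^\circ=M\setminus Z$. Let $k=rh$, and let $\omega$ be the form of Lemma~\ref{lem:forms}.

For $T\in\{M,M^\circ,Z\}$, let $\cC^k_T$ be the $k$-fold fiber power of the universal genus-$q$ curve over $T$. Let $\mathfrak a_T\subseteq H^*(\cC_T^k)$ be the ideal generated by the diagonals $\Delta_{st}$ and the relative canonical classes $\psi_s$ of the factors. Applying the universal cover $f$ to each point, we obtain a holomorphic form $f^*\omega$ on $\cC^k_Z$. Write $\iota:\cC^k_Z\to\cC^k_M$ for the inclusion.

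\begin{proposition}\label{prop:gysin}
For all sufficiently large $r$, with a bound independent of $\gamma$, we have $\iota_*(\gamma\cdot f^*\omega)\notin\mathfrak a_M$.
\end{proposition}

To pass to local systems, we use relative K\"unneth projectors as in \cite{PTY}. On the universal curve, with projection $\pr$, set
\[
o=\frac{\psi}{2q-2}-\frac{\kappa_1}{2(2q-2)^2},\qquad
\varpi(y)=y-\pr^*\pr_*(o\,y)-o\,\pr^*\pr_*y.
\]
Then $\varpi$ projects onto the summand $\VV[-1]$ of $R\pr_*\CC$. Let $\epsilon\in\QQ[S_k]$ be the idempotent of the character by which $S_h\wr S_r$ acts on $\omega$, and set $\Pi=\varpi^{\otimes k}\circ\epsilon$. This relative algebraic correspondence is a projector, it commutes with $\iota_*$, and
\[
\Pi\, H^{k+i}(\cC^k_T)=H^i\big(T,\Sym^r\textstyle\bigwedge^h\VV\big).
\]
We first treat the class on $Z$ itself.

\begin{lemma}\label{lem:onZ}
We have $\Pi(\gamma\cdot f^*\omega)\notin\Pi(\mathfrak a_Z)$.
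\end{lemma}

\begin{proof}
We construct a homology class on $\cC^k_Z$ that separates the two. It is a product $\Sigma\times\Theta$, where $\Theta$ detects $\omega$ and $\Sigma$ detects $\gamma$. Set $q_0=3j+1$, so that $d-1\geq 2q_0$.

Choose a smooth connected variety $B$, \'etale over the locus of general curves in $\M_h$, and a family $\cC_0\to\mathcal D$ over $B$ of degree-$(d-1)$ covers with source of genus $q-q_0$. We require the covers to be totally ramified along a section $x_0$ of $\cC_0$, and to have monodromy group $S_{d-1}$. Such a family exists by the Riemann existence theorem, because $q$ is large. After a further \'etale base change, choose disjoint sections $x_1,\dots,x_k$ inside an open set $\cC_0^\circ\subseteq\cC_0\setminus x_0$ on which the relative canonical bundle is trivial.

The pullback of $\omega$ is a nonzero holomorphic form of top degree on a smooth compactification of $\cC_0^k$. By Fact~\ref{fact:hodge}(b), it has nonzero integral over a compact cycle $\Theta_0$ along which the $k$ points are distinct, lie in $\cC_0^\circ$, and avoid the sections $x_s$. Let $\rho_s$ be the map that moves the $s$th point to $x_s$, and set
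\[
\Theta=\prod_{s=1}^k(1-\rho_{s*})\,\Theta_0.
\]
Each $\rho_s$ factors through a divisor, so the integral of $\omega$ over $\Theta$ is still nonzero. Along $\Theta$, the points are still distinct and lie in $\cC_0^\circ$. Moreover, $\Theta$ pushes forward to zero when any one point is forgotten.

Next, consider the space of genus-$q_0$ curves with a point $x$, a nonzero tangent vector at $x$, and a rational function $u$ whose only pole is at $x$, of order $d-1$ and leading coefficient $1$. Since $d-1\geq 2q_0$, forgetting $u$ is an affine bundle. The space therefore has the cohomology of the mapping class group of genus $q_0$ with one boundary component. The $\kappa$-monomials of degree $j$ are linearly independent there, by \cite{Miller,Morita} and Harer stability in degrees at most $\frac23(q_0-1)$ \cite{Boldsen}. Choose a compact cycle $\Sigma$ in this space with $\langle\gamma,\Sigma\rangle\neq0$.

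Over a small disc centered at the image of $x_0$, the cover $\cC_0\to\mathcal D$ has the form $z\mapsto z^{d-1}$. Outside a large disc, so does $u$. We may therefore replace the first cover, over the small disc, by the rescaled restriction of $u$ over the large disc. After shrinking $B$ and passing to a finite cover at the outset, we may assume that the local coordinates needed for this exist in families. By compactness, the radii can be chosen uniformly and so that the $k$ points stay outside the modified region. The new covers have genus $q$ and monodromy group $S_{d-1}$. This realizes $\Sigma\times\Theta$ as a cycle on $\cC^k_Z$.

This cycle annihilates $\mathfrak a_Z$, and it annihilates every class pulled back along a map that forgets a point. By the formula for $\varpi$, it takes the same value on $\Pi y$ as on $\epsilon y$, for every $y$. Since $\epsilon$ preserves $\mathfrak a_Z$, the cycle annihilates $\Pi(\mathfrak a_Z)$. Since $\epsilon$ fixes $f^*\omega$, its value on $\Pi(\gamma\cdot f^*\omega)$ is $\langle\gamma,\Sigma\rangle\int_\Theta\omega\neq0$.
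\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gysin}]
Set $i=2c+3h-3+2j$. Our choice of $b$ ensures that $i+2h\leq 2q+b-6$. The class $\iota_*(\gamma\cdot f^*\omega)$ lies in $F^kH^{k+i}(\cC_M^k)$. Suppose that
\[
\iota_*(\gamma\cdot f^*\omega)=\sum_\nu D_\nu\, y_\nu,
\]
where each $D_\nu$ is a class $\Delta_{st}$ or $\psi_s$. Morphisms of mixed Hodge structures are strict, so we may take $y_\nu\in F^{k-1}H^{k+i-2}(\cC^k_M)$.

For each $\nu$, choose two blocks that together contain the points involved in $D_\nu$. Let $\Pi_\nu$ be the analogue of $\Pi$ on the other $r-2$ blocks. It commutes with multiplication by $D_\nu$, and $\Pi\circ\Pi_\nu=\Pi$. The Leray filtration on $\Pi_\nu H^{k+i-2}(\cC^k_{M^\circ})$ has graded pieces
\[
H^{i-2+2h-t}\big(M^\circ,\Sym^{r-2}(\textstyle\bigwedge^h\VV)\otimes\LL_t\big),\qquad 0\leq t\leq 4h,
\]
where $\LL_t$ has fiber $H^t(C^{2h})$. For large $r$, these groups have $F^{k-1}=0$ by Corollary~\ref{cor:vanishing}. The Gysin sequence and strictness then give $\Pi_\nu y_\nu=\iota_*z_\nu$ with $z_\nu\in F^{k-1-c}H^*(\cC^k_Z)$.

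It follows that
\[
z:=\Pi\Big(\gamma\cdot f^*\omega-\sum_\nu D_\nu z_\nu\Big)
\]
lies in $F^{k-c}$ and satisfies $\iota_*z=0$. By the Gysin sequence again, $z$ comes from $F^k\,\Pi H^{k+i-1}(\cC^k_{M^\circ})$, which vanishes by Corollary~\ref{cor:vanishing}. So $z=0$, contradicting Lemma~\ref{lem:onZ}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hurwitz}]
Let $g=q+h+rh-1$ with $r$ large. As $q$ runs through $h$ consecutive large values, this accounts for all sufficiently large $g$.

Let $x$ be the pullback of $\gamma\cdot[\Hbar_{g\to h,d}]$ to $\Mbar_{g,n}$, and suppose that $x$ is tautological on $\M_{g,n}$. Lift the gluing map of Proposition~\ref{prop:graph} to $\Mbar_{g,n}$ by placing the $n$ marked points on a rational chain at one node. By Lemma~\ref{lem:test}, the restriction of $\Phi_\omega(x)$ to $M_k$ is a sum of products of $\psi$-classes with pure classes.

We now compute this restriction. By Proposition~\ref{prop:graph}, the pullback of $[\Hbar_{g\to h,d}]$ is $\alpha[\overline\Gamma]$ plus cycles lying over the complement of $M_k$ or over the complement of $U$. Cycles of the first kind contribute zero on $M_k$, and those of the second kind contribute zero by Fact~\ref{fact:hodge}(b). Each $\kappa$-class pulls back to the sum of the $\kappa$-classes of the two factors. The second summand annihilates $\omega$, and the first agrees on $M_k$ with the class pulled back from $M$, modulo $\psi$-classes. Hence, modulo products of $\psi$-classes with pure classes,
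\[
\Phi_\omega(x)|_{M_k}\equiv\alpha'\,\iota_*(\gamma\cdot f^*\omega)|_{M_k}
\]
for some $\alpha'>0$.

The space $M_k$ is the complement of the diagonals in $\cC^k_M$. Pure classes on $M_k$ extend to pure classes on $\cC^k_M$. By Fact~\ref{fact:hodge}(a), a pure class that vanishes on $M_k$ is pushed forward from the diagonals. Each diagonal is a section of a projection, so such a class lies in the ideal generated by the $\Delta_{st}$. Since $\iota_*(\gamma\cdot f^*\omega)$ is pure, we conclude that it lies in $\mathfrak a_M$. This contradicts Proposition~\ref{prop:gysin}.
\end{proof}

\subsection{Counting non-tautological classes}

The second part of Theorem~\ref{thm:main} is now a matter of choosing parameters.

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Let $j$ be the largest integer with $25j+6\leq e$ and $j\equiv e+2\pmod 4$. Then $j\geq\lfloor e/25\rfloor-4\geq 0$. Set $h=3$ and $d=(e+6-j)/4$, so that $d\geq 6j+3$ and $(2d-3)(h-1)+j=e$. By Theorem~\ref{thm:hurwitz}, the products of $[\cH_{g\to 3,d}]$ with the $p(j)$ monomials of degree $j$ are linearly independent in $\NT^{g-1+e}_{g,n}$.
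\end{proof}

For the first part, we return to double covers. Representations of symmetric groups were used to detect non-tautological classes in \cite{FP}, and marked points were added to double cover cycles in \cite{FT}. We use both ideas to bound the dimension of the span of these cycles.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}(i)]
Set $h=\lfloor g/2\rfloor$. For large odd $r$, set $k=rh$ and $m=k-(g-2h+1)$, and suppose that $2m\leq n$. By Lemma~\ref{lem:forms} and the branching rule, the holomorphic forms of top degree on $\Mbar_{h,k}$ contain a representation $\sigma_\mu$ of $S_m$ with $\mu\supseteq(h^{r-2})$. Let $2\mu$ be obtained by doubling each part of $\mu$. We claim that
\begin{equation}\label{eq:count}
\dim\NT_{g,n}\geq\binom{n}{2m}\dim\sigma_{2\mu}.
\end{equation}

Let $P$ be a perfect matching of a subset $J\subseteq\{1,\dots,n\}$ of size $2m$. In $\Mbar_{g,J}$, take the closure of the locus of double covers of genus-$h$ curves whose involution exchanges the matched points. Let $B_P$ be the pullback of its class to $\Mbar_{g,n}$. It has codimension $3h-3+k$.

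Given a subset $I$ of size $2m$, choose a gluing map $\xi:\Mbar_{h,k}\times\Mbar_{h,k}\to\Mbar_{g,n}$ that joins the two curves at $k-m$ points, places $m$ points of $I$ on each, and places the other marked points on a rational chain. For holomorphic forms $\omega,\omega'$ of top degree, set
\[
\ell(x)=\int\Phi_\omega(x)\cup\overline{\omega'}.
\]
By Lemma~\ref{lem:test} and Fact~\ref{fact:hodge}(b), this defines a linear functional on $\NT_{g,n}$.

If $J\neq I$, then $\xi^*B_P$ is pulled back along a map that forgets a point on one factor. A form of top degree, or its conjugate, pushes forward to zero along such a map for reasons of Hodge type. So $\ell(B_P)=0$.

If $J=I$, then by Fact~\ref{fact:hodge}(b) we may restrict both factors to the dense open set on which no nontrivial automorphism preserves the set of $k$ points. A limit of covering involutions is nontrivial on every component that it preserves, so here it exchanges the two components. Its quotient has arithmetic genus $h$, so it fixes every node. Thus $\ell(B_P)=0$ unless $P$ matches the two halves of $I$ by a permutation $\tau\in S_m$. In that case, $\xi^*B_P$ restricts to a positive multiple of the graph of $\tau$, as in \cite{ACC}, and
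\[
\ell(B_P)=\alpha\int\tau^*\omega\cup\overline{\omega'}
\]
with $\alpha\neq0$ independent of $\tau$.

Let $\mathcal R$ be the space of functions on the matchings of $I$ spanned by these functionals, for all $\xi$, $\omega$, and $\omega'$. It is a representation of $S_{2m}$, and it contains every matrix coefficient of $\sigma_\mu$, extended by zero. To prove \eqref{eq:count}, it remains to show that $\mathcal R$ contains $\sigma_{2\mu}$.

The Schur functor of the permutation representation on matchings is $\Sym^m\Sym^2$. We view its value on $\CC^m$ as the space of degree-$m$ polynomials in the entries of a symmetric matrix $(X_{st})$. Fix a tableau of shape $\mu$, and let $\rho(s)$ be the row containing $s$. Its Young symmetrizer $\sum_\tau a_\tau\tau$ defines an element of $\mathcal R$, so the Schur functor of $\mathcal R$ contains
\[
\sum_\tau a_\tau\prod_{s=1}^mX_{\rho(s),\rho(\tau s)}.
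\]
Up to a nonzero scalar, this is the product, over the columns of $\mu$, of the leading principal minors of the corresponding sizes. It is a highest weight vector of weight $2\mu$. Schur--Weyl duality now proves \eqref{eq:count}.

By the hook length formula,
\[
\dim\sigma_{2\mu}\geq\dim\sigma_{((2h)^{r-2})}\geq m^{-O(1)}(2h)^{2m}.
\]
Choose $r$ so that $2m=\frac{2h}{2h+1}n+O(1)$. Then $\binom{n}{2m}(2h)^{2m}$ is within a constant factor of the largest term in the binomial expansion of $(2h+1)^n$, which gives the lower bound.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}(i)]
Let $\cC^n$ be the $n$-fold fiber power of the universal curve over $\M_g$. The pure cohomology of $\M_{g,n}$, which contains all algebraic classes, lies in the image of $H^*(\cC^n)/(\Delta_{st})$. The Leray spectral sequence of $\cC^n\to\M_g$ degenerates, and its local systems are semisimple. Hence this quotient has dimension at most $\dim H^*(\M_g,Q_n)$, where $Q_n$ is the local system with fiber $H^*(C^n)/(\Delta_{st})$. A finite cover of $\M_g$ has the homotopy type of a finite complex, so this dimension is at most a constant times the rank of $Q_n$.

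Let $o_s\in H^2(C^n)$ be the point class of the $s$th factor. Since $o_so_t=o_s\Delta_{st}$ for $s\neq t$, the ideal $(o_1,\dots,o_n)$ has square zero in $Q_n$. The rank of $Q_n$ is therefore at most $n+1$ times the rank of
\[
Q_n/(o_1,\dots,o_n)=\bigoplus_{I\subseteq\{1,\dots,n\}}\VV^{\langle I\rangle},
\]
where $\VV^{\langle I\rangle}$ is the quotient of $\VV^{\otimes I}$ by all insertions of the symplectic form.

By Weyl's construction, $\VV^{\langle I\rangle}$ is the sum of $\VV_\nu\otimes\sigma_\nu$ over the partitions $\nu$ of $|I|$ with at most $g$ parts, where $\VV_\nu$ is the irreducible symplectic local system of highest weight $\nu$. The rank of $\VV_\nu$ is bounded by a polynomial in $n$, and $\sum_\nu\dim\sigma_\nu\leq g^{|I|}$ by Schur--Weyl duality. Summing over $I$ gives the bound $n^{O(1)}(g+1)^n$.
\end{proof}

\begin{thebibliography}{ACC+24}

\bibitem[AC81]{AC}
E. Arbarello and M. Cornalba, \emph{Su una congettura di Petri}, Comment. Math. Helv. \textbf{56} (1981), 1--38.

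\bibitem[ACC+24]{ACC}
V. Arena, S. Canning, E. Clader, R. Haburcak, A. Q. Li, S. C. Mok, and C. Tamborini, \emph{Holomorphic forms and non-tautological cycles on moduli spaces of curves}, arXiv:2402.03874.

\bibitem[Bol12]{Boldsen}
S. K. Boldsen, \emph{Improved homological stability for the mapping class group with integral or twisted coefficients}, Math. Z. \textbf{270} (2012), 297--329.

\bibitem[CM91]{CM}
M. Coppens and G. Martens, \emph{Secant spaces and Clifford's theorem}, Compositio Math. \textbf{78} (1991), 193--212.

\bibitem[Del]{Deligne}
P. Deligne, \emph{Th\'eorie de Hodge, II, III}, Publ. Math. IH\'ES \textbf{40} (1971), 5--57, and \textbf{44} (1974), 5--77.

\bibitem[FP13]{FP}
C. Faber and R. Pandharipande, \emph{Tautological and non-tautological cohomology of the moduli space of curves}, Handbook of Moduli, Vol. I, International Press, 2013, 293--330.

\bibitem[FT24]{FT}
D. Faro and C. Tamborini, \emph{Non-tautological cycles on moduli spaces of smooth pointed curves}, arXiv:2410.04400.

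\bibitem[GK87]{GK}
D. Gabai and W. H. Kazez, \emph{The classification of maps of surfaces}, Invent. Math. \textbf{90} (1987), 219--242.

\bibitem[GGI26]{GGI}
L. Garc\'ia, F. Greer, and A. Iribar L\'opez, \emph{Symplectic Noether--Lefschetz modularity}, arXiv:2611.37860.

\bibitem[GST19]{GST}
V. Gonz\'alez-Alonso, L. Stoppino, and S. Torelli, \emph{On the rank of the flat unitary summand of the Hodge bundle}, Trans. Amer. Math. Soc. \textbf{372} (2019), 8663--8677.

\bibitem[GP03]{GP}
T. Graber and R. Pandharipande, \emph{Constructions of nontautological classes on moduli spaces of curves}, Michigan Math. J. \textbf{51} (2003), 93--109.

\bibitem[Ion02]{Ionel}
E.-N. Ionel, \emph{Topological recursive relations in $H^{2g}(\M_{g,n})$}, Invent. Math. \textbf{148} (2002), 627--658.

\bibitem[Lar26]{Larson}
H. Larson, \emph{Chow rings, cohomology rings, and point counts of moduli spaces of curves}, arXiv:2606.29656.

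\bibitem[Lia21]{Lian}
C. Lian, \emph{Non-tautological Hurwitz cycles}, arXiv:2101.11050.

\bibitem[Mil86]{Miller}
E. Y. Miller, \emph{The homology of the mapping class group}, J. Differential Geom. \textbf{24} (1986), 1--14.

\bibitem[Mor87]{Morita}
S. Morita, \emph{Characteristic classes of surface bundles}, Invent. Math. \textbf{90} (1987), 551--577.

\bibitem[Nor93]{Nori}
M. V. Nori, \emph{Algebraic cycles and Hodge theoretic connectivity}, Invent.\ Math.\ \textbf{111} (1993), 349--373.

\bibitem[PTY21]{PTY}
D. Petersen, M. Tavakol, and Q. Yin, \emph{Tautological classes with twisted coefficients}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{54} (2021), 1179--1236.

\bibitem[Rei66]{Reiffen}
H.-J. Reiffen, \emph{Riemannsche Hebbarkeitss\"atze f\"ur Cohomologieklassen mit kompaktem Tr\"ager}, Math. Ann. \textbf{164} (1966), 272--279.

\bibitem[Sai90]{Saito}
M. Saito, \emph{Mixed Hodge modules}, Publ. Res. Inst. Math. Sci. \textbf{26} (1990), 221--333.

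\bibitem[vZ18]{vZ}
J. van Zelm, \emph{Nontautological bielliptic cycles}, Pacific J. Math. \textbf{294} (2018), 495--504.

\end{thebibliography}

\end{document}
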